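# Stationary systems of independent particles in ℝᵈ: a classification for arbitrary starting configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles start at the points of a point process $\Pi$ in $\mathbb R^d$ and follow independent copies of a process $\xi$. We find all pairs $(\Pi,\xi)$ for which the system is stationary in time, when $\xi$ is either an arbitrary Gaussian process or an arbitrary process with $\xi(0)=0$. We do not assume that $\Pi$ is Poisson, and we impose no moment, growth, Markov or continuity condition. The Poisson–Gaussian case solves Kabluchko's problem of classifying stationary Gaussian systems in dimension $d\ge2$, which Molchanov and Stucki had solved in part. For general motions with exponential moments, we show that an equilibrium of exponential growth exists only if an exponential Poisson equilibrium does.

## 1. Introduction

Let $T$ be an abelian group, such as $\mathbb R^n$ or $\mathbb Z^n$. Give $\Omega=(\mathbb R^d)^T$ the product σ-field. For a path $f\in\Omega$, write $x+f$ for its translate by $x\in\mathbb R^d$, and put
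$$\theta_hf=f(\cdot+h),\qquad Df=f-f(0).$$
The image of a measure under $x\mapsto x+g$ is denoted by $\tau_g$. A map $b:T\to\mathbb R^d$ is *additive* if $b(s+t)=b(s)+b(t)$.

Let $\Pi=\sum_i\delta_{x_i}$ be a locally finite point process on $\mathbb R^d$, possibly with multiple points, and not almost surely empty. Let $\xi_i$ be i.i.d. copies of a process $\xi$ with paths in $\Omega$, independent of $\Pi$. The *system* $(\Pi,\xi)$ is the family of paths $x_i+\xi_i$. We always assume that $\sum_i\delta_{x_i+\xi_i(t)}$ is a.s. locally finite for each $t$. The system is *stationary* if, for all $t_1,\dots,t_k$, the law of
$$\sum_i\delta_{(x_i+\xi_i(t_1+h),\,\dots,\,x_i+\xi_i(t_k+h))}$$
does not depend on $h\in T$.

### Previous results

Kabluchko [8] treated the case where $d=1$, $\xi$ is Gaussian, and $\Pi$ is Poisson with an intensity $\Lambda$ that integrates $e^{-\varepsilon x^2}$ for every $\varepsilon>0$. He found three families: $\xi$ is stationary and $\Lambda$ is arbitrary; $\Lambda$ is a multiple of Lebesgue measure; or $\Lambda$ is exponential. The last family underlies the Brown–Resnick processes [9]. He asked for the classification when $d\ge2$.

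Molchanov and Stucki [14] obtained criteria when $\Lambda$ is assumed to be an exponential measure, a mixture of such measures, an exponential polynomial, or an exponential measure on a subspace. They derived the form of $\Lambda$ in special cases that reduce to Deny's equation $\mu=\mu*\sigma$ [5]. In general the one-time marginals give an equation $\Lambda*\sigma_0=\Lambda*\sigma_1$, which has many other solutions [14, Example 3.1].

For non-Gaussian motions, there is a criterion for the prescribed intensity $e^{-x}dx$ [9], and there are results for Markov motions [2, 6, 18]. Non-Poisson starting configurations were treated by Liggett [13] for Markov motions (see also [3]), by Thedéen [15] for reversible motions on the line, and by Kallenberg [11] for constant velocities. To my knowledge, the general Gaussian classification was not known for Poisson $\Pi$ with $d\ge2$, nor for general $\Pi$ with $d=1$.

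### Results

An *anchor* is a measurable map $A:\Omega\to\mathbb R^d$ with $A(x+f)=x+A(f)$. A process $\zeta$ is *anchored* if $A(\zeta)=0$ a.s. for some anchor. We call $\xi$ *regular* if $\xi=Y+\zeta$, where $\zeta$ is anchored and $Y$ is an independent, possibly degenerate, Gaussian vector. There are two main examples.

- **Every process with $\xi(0)=0$ is regular.** Take $A(f)=f(0)$ and $Y=0$.
- **Every Gaussian process is regular.** Write $E[\xi(0)\mid D\xi]=\Phi(D\xi)$. Then $Y=\xi(0)-\Phi(D\xi)$ is Gaussian and independent of $D\xi$. The process $\zeta=\Phi(D\xi)+D\xi$ is anchored by $A(f)=f(0)-\Phi(Df)$.

A *Cox process directed by* a locally finite random measure $\eta$ is, given $\eta$, a Poisson process with intensity $\eta$.

**Theorem 1.** *Let $\xi$ be regular. The system $(\Pi,\xi)$ is stationary if and only if at least one of the following holds.*

**(I)** *There is an additive $b$ such that $\xi-b$ is stationary and $\tau_{b(h)}\Pi\overset d=\Pi$ for all $h$.*

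**(II)** *There are a closed subgroup $G\ne\{0\}$ of $\mathbb R^d$, a vector $\lambda\in\mathbb R^d$ and a map $b:T\to\mathbb R^d$ with the following two properties.*

- *$\Pi$ is a Cox process directed by $e^{-\langle\lambda,x\rangle}M(dx)$, where $M$ is a.s. $G$-invariant and $\tau_{b(h)}M\overset d=M$ for all $h$.*
- *For all $h$ and all measurable $F:\Omega\to[0,\infty]$ that satisfy $F(g+f)=F(f)$ for $g\in G$,*
$$E\big[e^{\langle\lambda,\xi(h)\rangle}F(\theta_h\xi)\big]=E\big[e^{\langle\lambda,\xi(0)\rangle}F(b(h)+\xi)\big].\tag{1}$$

If $\xi(0)=0$, then (1) says that $\xi(h)\in b(h)+G$ a.s. and that $E[e^{\langle\lambda,\xi(h)\rangle}F(D\theta_h\xi)]=EF(\xi)$ for all $F\geq0$. This is a version of the time-change formula of Basrak and Segers [1]. As in [8, 14], time is a group. This is why the mixtures of exponentials in Liggett's one-sided theorem do not appear.

For Gaussian processes the answer is explicit. Write $\xi=m+W$ with $m=E\xi$, and put
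$$\Sigma(s,t)=E[W(s)W(t)^\top],\qquad m_h(t)=m(t+h)+\Sigma(t+h,h)\lambda .$$
Let $H\subset\mathbb R^d$ be a linear subspace and let $\lambda\in H$. Let $\pi$ be the orthogonal projection onto $H^\perp$. Let $\mathfrak e^H_\lambda$ be the measure $e^{-\langle\lambda,x\rangle}dx$ on $H$, understood as $\delta_0$ if $H=\{0\}$. We call $\xi$ *$(H,\lambda)$-balanced* if:

- **(B1)** the law of the process $\theta_hW-(I-\pi)W(h)$ does not depend on $h$;
- **(B2)** for each $h$, the vector $m_h(t)-m_0(t)$ does not depend on $t$ and lies in $H$;
- **(B3)** $\langle\lambda,m(h)+\frac12\Sigma(h,h)\lambda\rangle$ does not depend on $h$.

**Theorem 2.** *Let $\xi$ be Gaussian. The system $(\Pi,\xi)$ is stationary if and only if there are a subspace $H$, a vector $\lambda\in H$ and an additive $b$ such that:*

1. *$\xi-b$ is $(H,\lambda)$-balanced;*
2. *$\tau_{b(h)}\Pi\overset d=\Pi$ for all $h$;*
3. *if $H\ne\{0\}$, then $\Pi$ is a Cox process directed by $\mathfrak e^H_\lambda\otimes\kappa$, for some random measure $\kappa$ on $H^\perp$.*

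**Corollary 3 (Kabluchko's problem).** *Let $T=\mathbb R^n$, let $\xi$ be Gaussian, and let $\Pi$ be Poisson with intensity $\Lambda$. The system is stationary if and only if, for some $H$ and $\lambda\in H$, the process $\xi$ is $(H,\lambda)$-balanced and*
$$\Lambda=\mathfrak e^H_\lambda\otimes\kappa$$
*for some measure $\kappa$ on $H^\perp$. For a given $\xi$, one pair $(H,\lambda)$ serves for all stationary intensities.*

Sufficiency in Corollary 3 is essentially [14, Theorem 4.15]. The new assertion is that there are no other examples.

Theorem 8 lists all mean-square continuous balanced processes, by a Lévy–Khintchine formula for the mean. Section 6 shows that regularity cannot be dropped from Theorem 1, and proves a substitute for non-regular motions.

The idea of the proof of Theorem 1 is as follows. An anchored particle's starting point can be read off its shifted path. Stationarity therefore makes the generating functional of $\Pi$ invariant under certain weighted translations. Different translations can be applied to different summands of a test function, and this forces the Cox structure. No convolution equation of Deny's type has to be solved.

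## 2. Symmetries of a point process

For measurable $w:\mathbb R^d\to[0,1]$, let
$$\mathcal G(w)=\mathcal G_\Pi(w)=E\prod_i(1-w(x_i)).$$
Let $\mathcal C$ be the set of nonnegative continuous functions with compact support. The values of $\mathcal G$ on $\{w\in\mathcal C:w\le1\}$ determine the law of $\Pi$. The Cox process directed by $\eta$ has $\mathcal G(w)=Ee^{-\eta(w)}$.

If $w\in\mathcal C$, $w\le1$, and $s\in\mathbb C$ satisfies $|s-1|\le1$, then $|1-sw|\le1$. Hence $s\mapsto\mathcal G(sw)$ is continuous on this disc and holomorphic in its interior.

For $w,w'\in\mathcal C$, write $w\sim w'$ if $\mathcal G(sw)=\mathcal G(sw')$ for all sufficiently small $s>0$. This equivalence relation has two properties.

- **(P1)** If $w\sim w'$ and $w,w'\le1$, then $\mathcal G(w)=\mathcal G(w')$. This follows by analytic continuation.
- **(P2)** The relation is preserved by uniform limits of sequences supported in a fixed compact set. This follows from (P1) and dominated convergence.

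The abelian group $\Gamma=(0,\infty)\times\mathbb R^d$ acts on $\mathcal C$ by $(r,g)w=r\,w(\cdot+g)$. Define the *global* and *local* symmetries of $\Pi$ by
$$\Gamma_1=\{\sigma\in\Gamma:\ \sigma w\sim w\ \text{ for all }w\in\mathcal C\},$$
$$\Gamma_0=\{\sigma\in\Gamma:\ v+\sigma w\sim v+w\ \text{ for all }v,w\in\mathcal C\}.$$
Both are subgroups, both are closed by (P2), and $\Gamma_0\subset\Gamma_1$.

**Lemma 4.** *There are $\lambda\in\mathbb R^d$ and closed subgroups $G_0\subset G_1\subset\mathbb R^d$ such that $\Gamma_i=\{\sigma_g:g\in G_i\}$, where $\sigma_g=(e^{-\langle\lambda,g\rangle},g)$.*

*Proof.* Identify $\Gamma$ with $\mathbb R\times\mathbb R^d$ through $(\log r,g)$. The group $\Gamma_1$ contains a basis of its linear span, so every point of the span is within a bounded distance of $\Gamma_1$.

Suppose that the span contains $\mathbb R\times\{0\}$. Then there are $(r_n,g_n)\in\Gamma_1$ with $r_n\to0$ and $g_n$ bounded. By (P2), $w\sim0$ for all $w\in\mathcal C$. Thus $\Pi=0$ a.s., which is excluded. So the span lies in the graph of a linear functional $\log r=-\langle\lambda,g\rangle$. ∎

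**Lemma 5.** *If $G_0\ne\{0\}$, then $\Pi$ is a Cox process directed by $e^{-\langle\lambda,x\rangle}M(dx)$, where $M$ is a.s. $G_0$-invariant and $\tau_gM\overset d=M$ for all $g\in G_1$.*

*Proof.* We spread out test functions as in [13], using local symmetries in place of a Markov kernel. Choose $g\in G_0\setminus\{0\}$ with $\langle\lambda,g\rangle\ge0$. For $w\in\mathcal C$, put
$$w_n=\frac1n\sum_{k=1}^n\sigma_{kg}w,\qquad \eta_n(w)=\Pi(w_n).$$
This defines locally finite random measures $\eta_n$. Moving one summand at a time shows that $w_n\sim w$. The weights $e^{-k\langle\lambda,g\rangle}$ are at most $1$, and the translated supports have bounded overlap. So $\sup w_n\le\sup w$ and $\varepsilon_n:=\sup w_n\to0$.

Let $w\le1$. By (P1), $\mathcal G(w)=\mathcal G(w_n)$. For large $n$,
$$e^{-\eta_n(w)/(1-\varepsilon_n)}\le\prod_i(1-w_n(x_i))\le e^{-\eta_n(w)} .$$
The difference between the two bounds tends to zero uniformly. Hence $Ee^{-\eta_n(w)}\to\mathcal G(w)$.

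Since $\mathcal G(sw)\to1$ as $s\downarrow0$, the sequence $\eta_n(w)$ is tight for each $w\in\mathcal C$. So a subsequence of $\eta_n$ converges in law, in the vague topology, to a locally finite random measure $\eta$ [12, Lemma 16.15]. Then $\mathcal G(w)=Ee^{-\eta(w)}$, so $\Pi$ is Cox.

Define $M$ by $\eta=e^{-\langle\lambda,x\rangle}M$. For every $g$,
$$\eta(\sigma_gw)=\int e^{-\langle\lambda,x\rangle}w(x)\,(\tau_gM)(dx).$$
If $g\in G_1$, then $\eta(\sigma_gw)$ and $\eta(w)$ have the same Laplace transform for every $w$. Thus $\tau_gM\overset d=M$.

If $g\in G_0$, then $sw+s'\sigma_gw\sim(s+s')w$ for all $s,s'\geq0$. Hence $(\eta(w),\eta(\sigma_gw))\overset d=(\eta(w),\eta(w))$, and so $\eta(\sigma_gw)=\eta(w)$ a.s. Using countable dense families of $w$ and $g$, we conclude that $M$ is a.s. $G_0$-invariant. ∎

## 3. Removing Gaussian noise

**Lemma 6.** *Let $\gamma$ be a Gaussian law on $\mathbb R^p$, possibly degenerate.*

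*(a) If $\mu,\mu'$ are positive measures and $\mu*\gamma=\mu'*\gamma$ is locally finite, then $\mu=\mu'$.*

*(b) Let $\tilde N,\tilde N'$ be obtained from point processes $N,N'$ by displacing all points independently with law $\gamma$. If $\tilde N,\tilde N'$ are locally finite and equal in law, then $N\overset d=N'$.*

*Proof.* (a) This is the Laplace transform argument of [8]. After an affine change of variables, $\gamma=\gamma_q\otimes\delta_0$, with $\gamma_q$ standard Gaussian on $\mathbb R^q$. For a bounded Borel set $B\subset\mathbb R^{p-q}$, let $\mu_B=\mu(\cdot\times B)$. The density of $\mu_B*\gamma_q$ is
$$(2\pi)^{-q/2}e^{-|x|^2/2}\int e^{\langle x,y\rangle}e^{-|y|^2/2}\mu_B(dy).$$
The integral is finite almost everywhere. By convexity it is finite and continuous everywhere. Uniqueness of Laplace transforms gives $\mu_B=\mu'_B$.

(b) By Borel–Cantelli, there is a continuous $\phi:\mathbb R^p\to(0,1]$ with $\tilde N(\phi)<\infty$ a.s. The function $u(x)=\int\phi(x+y)\gamma(dy)$ is continuous and positive. A sum of independent $[0,1]$-valued variables is finite only if the sum of their means is finite. So $N(u)<\infty$ a.s., and likewise for $N'$.

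Write $N=\sum\delta_{y_i}$. For $k\ge0$, define a measure on $\mathbb R^{pk}$ by
$$\alpha_k=E\sum_{i_1,\dots,i_k\text{ distinct}}\delta_{(y_{i_1},\dots,y_{i_k})}\prod_{j\notin\{i_1,\dots,i_k\}}(1-u(y_j)).$$
Since $N(u)<\infty$, expanding the product gives
$$\mathcal G_N(u-v)=\sum_{k\ge0}\frac{\alpha_k(v^{\otimes k})}{k!}\qquad(0\le v\le u).\tag{2}$$
Define $\tilde\alpha_k$ in the same way from $(\tilde N,\phi)$. The analogue of (2) with $v=\phi$ gives $\tilde\alpha_k(\phi^{\otimes k})\le k!$, so $\tilde\alpha_k$ is locally finite. Conditioning on $N$ gives $\tilde\alpha_k=\alpha_k*\gamma^{\otimes k}$.

By (a), $N$ and $N'$ have the same measures $\alpha_k$. By (2), $\mathcal G_N(w)=\mathcal G_{N'}(w)$ whenever $0\le w\le u$. Any continuous compactly supported $w$ with $0\le w\le1$ satisfies $sw\le u$ for small $s$. Analytic continuation in $s$ finishes the proof. ∎

## 4. Proof of Theorem 1

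### Sufficiency

In case (I), $\theta_h\xi\overset d=b(h)+\xi$. So the shifted system has the law of $(\tau_{b(h)}\Pi,\xi)$, which is the law of $(\Pi,\xi)$.

In case (II), fix a $G$-invariant realisation of $M$ and a measurable $\phi\ge0$ on $\Omega$. The function
$$F(f)=\int e^{-\langle\lambda,x+f(0)\rangle}\phi(x+f)\,M(dx)$$
is $G$-invariant. For this $F$, identity (1) reads
$$\int E\phi(x+\theta_h\xi)\,e^{-\langle\lambda,x\rangle}M(dx)=\int E\phi(x+\xi)\,e^{-\langle\lambda,x\rangle}(\tau_{b(h)}M)(dx).$$
Given $M$, the paths form a Poisson process. The identity shows that shifting time has the same effect on its intensity as replacing $M$ by $\tau_{b(h)}M$. Since $\tau_{b(h)}M\overset d=M$, the system is stationary.

### Necessity

Let $\xi=Y+\zeta$ with $A(\zeta)=0$, and suppose that $(\Pi,\xi)$ is stationary.

**Step 1: reduction to $\zeta$.** By Borel–Cantelli, $(\Pi,\zeta)$ is also locally finite at each time. Each finite-dimensional point process of $(\Pi,\xi)$ comes from that of $(\Pi,\zeta)$ by independent displacements distributed as $(Y,\dots,Y)$. By Lemma 6(b), $(\Pi,\zeta)$ is stationary.

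It follows that, for every measurable $\phi:\Omega\to[0,1]$,
$$\mathcal G\big(x\mapsto E\phi(x+\zeta)\big)=\mathcal G\big(x\mapsto E\phi(x+\theta_h\zeta)\big).\tag{3}$$
Indeed, the two sides are the expectations of $\prod(1-\phi)$ over the unshifted and the shifted paths. They agree when $\phi$ depends on finitely many coordinates. For fixed $R$, only finitely many paths of either system satisfy $|f(0)|\le R$. So the class of $\phi$ for which (3) holds with $\phi\,1_{\{|f(0)|\le R\}}$ is closed under pointwise sequential limits. It therefore contains all measurable $\phi$. Now let $R\to\infty$.

**Step 2: anchor coordinates.** Every path is uniquely of the form $x+\omega$ with $A(\omega)=0$. Fix $h$. Let $P$ be the law of $\zeta$, let $Q$ be the law of $\theta_h\zeta-A(\theta_h\zeta)$, and put
$$j(\omega)=-A(\theta_{-h}\omega).$$
If $\omega=\theta_h\zeta-A(\theta_h\zeta)$, then $j(\omega)=A(\theta_h\zeta)$, because $A(\zeta)=0$. Hence $\theta_h\zeta$ is distributed as $j(\omega)+\omega$ under $Q$.

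Apply (3) to $\phi(x+\omega)=1_B(\omega)$. It shows that $\mathcal G$ takes the same value at the constant functions $P(B)$ and $Q(B)$. For a constant $c$, we have $\mathcal G(c)=1$ exactly when $c=0$. So $P$ and $Q$ are equivalent. Let $r=dQ/dP\in(0,\infty)$, and let $\mathcal S\subset\Gamma$ be the support of the law of $(r,j)$ under $P$.

**Step 3: $\mathcal S$ lies in one coset of $\Gamma_0$ in $\Gamma_1$.** Take $\rho_1,\rho_2\in\mathcal S$ and $w_1,w_2\in\mathcal C$. Let $U_l$ be a compact neighbourhood of $\rho_l$, and let $B_l=\{(r,j)\in U_l\}$. Then $P(B_l)>0$. For small $s>0$, apply (3) to
$$\phi(x+\omega)=s\sum_{l=1}^2w_l(x)\frac{1_{B_l}(\omega)}{P(B_l)} .$$
This gives
$$w_1+w_2\ \sim\ \sum_{l=1}^2\frac1{P(B_l)}\int_{B_l}r(\omega)\,w_l(\cdot+j(\omega))\,P(d\omega).$$
Shrink $U_l$ to $\rho_l$. By (P2),
$$w_1+w_2\sim\rho_1w_1+\rho_2w_2 .$$
Taking $w_2=0$ shows that $\mathcal S\subset\Gamma_1$. Applying $\rho_1^{-1}\in\Gamma_1$ to the right side then gives $w_1+w_2\sim w_1+\rho_1^{-1}\rho_2w_2$. Thus $\rho_1^{-1}\rho_2\in\Gamma_0$.

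By Lemma 4, there is $b(h)\in G_1$ such that
$$r=e^{-\langle\lambda,j\rangle}\quad\text{and}\quad j\in b(h)+G_0\qquad P\text{-a.s.}\tag{4}$$
Here $\lambda$, $G_0$ and $G_1$ depend only on $\Pi$, and not on $h$.

**Step 4: the two cases.** Suppose that $G_0=\{0\}$. Then $j=b(h)$ and $r$ is constant, so $r=1$. Hence $(1,b(h))\in\Gamma_1$, which gives $\tau_{b(h)}\Pi\overset d=\Pi$. Also $\theta_h\zeta\overset d=b(h)+\zeta$, and the same holds for $\xi$. Shifting twice gives
$$b(h+h')+\xi\overset d=b(h)+b(h')+\xi .$$
No probability law on $\mathbb R^d$ is invariant under a nonzero translation, so $b$ is additive. Thus $\xi-b$ is stationary, and (I) holds.

Suppose that $G=G_0\ne\{0\}$. Lemma 5 gives the required form of $\Pi$. For $G$-invariant $F\ge0$, (4) gives
$$E\big[e^{\langle\lambda,\zeta(h)\rangle}F(\theta_h\zeta)\big]=\int e^{\langle\lambda,j+\omega(0)\rangle}F(j+\omega)\,r\,dP=E\big[e^{\langle\lambda,\zeta(0)\rangle}F(b(h)+\zeta)\big].$$
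Apply this to $e^{\langle\lambda,y\rangle}F(y+\cdot)$ and integrate in $y$ against the law of $Y$. This gives (1), so (II) holds. ∎

## 5. Gaussian motions

**Lemma 7.** *Let $\xi$ be Gaussian and let $\lambda\in\mathbb R^d$. Let $G$ be any closed subgroup of $\mathbb R^d$, with identity component $H$. Then (1) holds if and only if (B1) and (B3) hold and, for each $h$, the vector $m_h(t)-m_0(t)$ is independent of $t$ and lies in $b(h)+G$.*

*In particular, for $\lambda\in H$, the process $\xi$ is $(H,\lambda)$-balanced exactly when (1) holds with $G=H$ and $b=0$.*

*Proof.* Identity (1) with $F=1$ is (B3). After normalisation, the weight $e^{\langle\lambda,\xi(h)\rangle}$ changes the law of $\theta_h\xi$ into that of $m_h+\theta_hW$. Given (B3), identity (1) therefore says that
$$EF(m_h+\theta_hW)=EF(b(h)+m_0+W)\tag{5}$$
for all bounded $G$-invariant $F$.

Assume (5), and fix $t_1,\dots,t_k$. Let $\Delta=\{(g,\dots,g):g\in G\}\subset\mathbb R^{dk}$, and let
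$$\Delta^*=\{u:e^{i\langle u,y\rangle}=1\text{ for all }y\in\Delta\}.$$
By duality for closed subgroups of Euclidean space, $\Delta^{**}=\Delta$, and $\Delta^*$ spans $\{u:\sum_lu_l\perp H\}$. Take $F(f)=\exp(i\sum_l\langle u_l,f(t_l)\rangle)$ in (5), with $u\in\Delta^*$.

Comparing moduli shows that the two covariance forms agree on the group $\Delta^*$. By polarisation they agree on its span, which is (B1). Comparing arguments shows that the difference of the two mean vectors lies in $\Delta^{**}=\Delta$. This is the condition on $m_h-m_0$.

Conversely, a $G$-invariant $F$ depends only on $f-(I-\pi)f(0)$. So (B1) allows us to replace $\theta_hW$ by $W$ on the left of (5). The condition on $m_h-m_0$ then gives (5). ∎

We will also use the following observation.

> **(∗)** When $G=H$ and $b=0$, the validity of (1) is unchanged if a vector $v\perp H$ is added to $\lambda$.

Indeed, $e^{\langle v,f(0)\rangle}$ is $H$-invariant and can be absorbed into $F$.

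### Proof of Theorem 2

Assume conditions 1–3. Then $(\Pi,\xi-b)$ is stationary by Lemma 7 and Theorem 1. Since $\theta_h\xi=b(h)+b+\theta_h(\xi-b)$, condition 2 shows that $(\Pi,\xi)$ is stationary too.

For the converse, apply Theorem 1. Case (I) gives the conclusion with $H=\{0\}$. In case (II), let $H$ be the identity component of $G$. By Lemma 7, (B1) and (B3) hold. After changing each $b(h)$ by an element of $G$, we also have $m_h-m_0\equiv b(h)$.

Put $\mu(t)=\pi m_t(0)$. Then
$$\pi m_h(t)=\mu(t+h)-E\big[\pi W(t+h)\,\langle\lambda,W(t+h)-W(h)\rangle\big].$$
By (B1), the expectation does not depend on $h$. Hence $\pi b(h)=\mu(t+h)-\mu(t)$ for all $t$, so $\pi b$ is additive.

Let $\lambda_H=(I-\pi)\lambda$. We construct an additive $b'$ with $b'(h)-b(h)\in H$ and $\langle\lambda,b'(h)\rangle=0$.

- If $\lambda_H\ne0$, take $b'=\pi b-\langle\lambda,\pi b\rangle\lambda_H/|\lambda_H|^2$.
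- If $\lambda_H=0$, then $\langle\lambda,\Sigma(t,t)\lambda\rangle$ is constant by (B1). By (B3), $\langle\lambda,\mu(t)\rangle$ is then constant, so $b'=\pi b$ works.

Since $\tau_{b'(h)}M=\tau_{b(h)}M\overset d=M$ and $\langle\lambda,b'(h)\rangle=0$, we get $\tau_{b'(h)}\Pi\overset d=\Pi$. By Lemma 7, $\xi-b'$ satisfies (1) with group $H$, vector $\lambda$ and zero drift. By (∗), it is $(H,\lambda_H)$-balanced. Finally, $M$ is $H$-invariant, so $e^{-\langle\lambda,x\rangle}M=\mathfrak e^H_{\lambda_H}\otimes\kappa$ for a random measure $\kappa$ on $H^\perp$. ∎

### Proof of Corollary 3

Sufficiency is Theorem 2 with $b=0$.

For necessity, take $H,\lambda,b$ from Theorem 2. The law of a Cox process determines the law of its directing measure, so $\Lambda=\mathfrak e^H_\lambda\otimes\kappa$ with $\kappa$ deterministic. (This is automatic if $H=\{0\}$.) Also, $\Lambda$ is invariant under the closure $V$ of $b(T)$. Since $b(T)$ is a $\mathbb Q$-vector space, $V$ is a linear subspace.

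Put $H'=H+V$. For $g\in H'$ we have $\tau_g\Lambda=e^{\langle\lambda',g\rangle}\Lambda$, where $\lambda'\in H'$ satisfies $\lambda'-\lambda\perp H$ and $\lambda'\perp V$. Thus $\Lambda=\mathfrak e^{H'}_{\lambda'}\otimes\kappa'$. By (∗), and because $H'$-invariant functions are $H$-invariant, $\xi-b$ is $(H',\lambda')$-balanced. The values of $b$ lie in $H'$ and are orthogonal to $\lambda'$, so adding $b$ preserves (B1)–(B3). This proves necessity.

For the last assertion, choose a pair $(H,\lambda)$ for which $\xi$ is balanced and $\dim H$ is minimal. Let $\Lambda$ be any stationary intensity. Sums of stationary intensities are stationary.

If $H=\mathbb R^d$, then by minimality both $\Lambda$ and $\Lambda+\mathfrak e^H_\lambda$ are multiples of exponential measures on $\mathbb R^d$. This forces $\Lambda$ to be a multiple of $\mathfrak e^H_\lambda$.

Otherwise, pick $y\in H^\perp$ with $\Lambda(y+H)=0$. Apply the first part to $\Lambda+\mathfrak e^H_\lambda\otimes\delta_y$, obtaining a pair $(H',\lambda')$. This measure charges every coset $y+g+H$ with $g\in H'$. It can charge only countably many cosets, so $H'\subset H$. Minimality gives $H'=H$, and restriction to $y+H$ gives $\lambda'=\lambda$. Hence $\Lambda=\mathfrak e^H_\lambda\otimes\kappa$ for some $\kappa$. ∎

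### All continuous balanced processes

Let $T=\mathbb R^n$. By the spectral theorem for such fields [17], a centred mean-square continuous Gaussian process with stationary increments has a unique representation
$$W(t)=W(0)+Lt+\int_{\mathbb R^n\setminus\{0\}}(e^{i\langle k,t\rangle}-1)\,Z(dk).\tag{6}$$
Here $L$ is a centred Gaussian $d\times n$ matrix, and $Z$ is an orthogonal random measure uncorrelated with $L$. The matrix-valued measure $S(dk)=E[Z(dk)Z(dk)^*]$ satisfies $S(-dk)=\overline{S(dk)}$ and $\int(1\wedge|k|^2)\operatorname{tr}S(dk)<\infty$.

**Theorem 8.** *A mean-square continuous Gaussian process $\xi=m+W$ on $\mathbb R^n$ is $(H,\lambda)$-balanced if and only if the following three conditions hold.*

*(i) $W$ has the form (6) with $\pi L=0$ and $\pi S\pi$ finite, and $\pi W(t)=U+\int e^{i\langle k,t\rangle}\pi Z(dk)$, where $U$ is uncorrelated with $Z$.*

*(ii) The bilinear map $q(s,t)=E[\langle\lambda,Lt\rangle\,Ls]$ is symmetric.*

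*(iii) The mean is*
$$\begin{aligned}m(t)={}&m(0)-(\Sigma(t,0)-\Sigma(0,0))\lambda+Bt-\tfrac12q(t,t)\\&+\int\big(e^{i\langle k,t\rangle}-1-i\langle k,t\rangle1_{\{|k|\le1\}}\big)S(dk)\lambda,\end{aligned}\tag{7}$$
*where $B$ is a real $d\times n$ matrix satisfying*
$$B^\top\lambda=0,\qquad \pi Bt=\int_{|k|\le1}i\langle k,t\rangle\,\pi S(dk)\lambda-E[\langle\lambda,Lt\rangle U].\tag{8}$$

The integral in (8) converges by Cauchy–Schwarz. Since $\lambda\in H$, the equations (8) always have a solution. So every $W$ satisfying (i) and (ii) occurs.

*Proof.* Condition (B1) says that time shifts preserve the joint covariances of the increments of $W$ and the values of $\pi W$. Under (i) this holds, because a shift multiplies $Z(dk)$ by $e^{i\langle k,h\rangle}$ and fixes $L$ and $U$.

Conversely, under (B1) we have (6), and the shifts define a continuous unitary group on the closed span of these variables. Stone's theorem gives $\pi W(t)=U+\int_{k\ne0}e^{i\langle k,t\rangle}Z'(dk)$. Here $U$ is fixed by the group, and hence uncorrelated with $Z$. Uniqueness in (6) gives $Z'=\pi Z$ and $\pi L=0$. So (B1) is equivalent to (i).

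Assume (i). Put $X=DW$ and $a=Dm_0$, so that
$$a(t)=m(t)-m(0)+(\Sigma(t,0)-\Sigma(0,0))\lambda .$$
The first half of (B2) says that $m_h(t)-m_h(0)=a(t)$. This is equivalent to
$$\begin{aligned}a(t+h)-a(t)-a(h)&=-E\big[(X(t+h)-X(h))\langle\lambda,X(h)\rangle\big]\\&=-q(t,h)+\int(e^{i\langle k,t\rangle}-1)(e^{i\langle k,h\rangle}-1)S(dk)\lambda .\end{aligned}$$
Let $J(t)$ be the integral in (7). The last integral above equals $J(t+h)-J(t)-J(h)$. So the equation holds exactly when $q$ is symmetric and the continuous function $a(t)-J(t)+\frac12q(t,t)$ is additive. This is (ii) together with (7).

Given (7), condition (B3) reads
$$0=\langle\lambda,a(t)\rangle+\tfrac12E\langle\lambda,X(t)\rangle^2=\langle\lambda,Bt\rangle .$$
Here we used that $\lambda^\top S\lambda$ is a symmetric real measure. The second half of (B2) reads
$$\begin{aligned}0=\pi(m_t(0)-m_0(0))&=\pi a(t)+E[\pi W(t)\langle\lambda,X(t)\rangle]\\&=\pi Bt+\pi J(t)+E[\langle\lambda,Lt\rangle U]-\int(e^{i\langle k,t\rangle}-1)\pi S(dk)\lambda .\end{aligned}$$
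These two equations are (8). ∎

**Remarks.** Condition (ii) is automatic if $n=1$ or $d=1$, but otherwise it is a real obstruction. Let $n=d=2$ and $W(t)=Nt$, with $N$ a standard normal scalar. Then $q(s,t)=\langle\lambda,t\rangle s$, so no choice of mean works when $\lambda\ne0$.

Condition (B1) cannot be weakened to shift invariance of the matrix variogram, which is the condition in Theorem 4.4 of the arXiv version of [14]. To see this, let $\beta$ be planar Brownian motion and $O$ the rotation by a right angle. Put $W(t)=\beta(t)$ and $W(-t)=O\beta(t)$ for $t\ge0$. The variogram is $|t-s|I$, but the increments are not jointly stationary.

## 6. Motions that are not regular

Without regularity, the problem contains every two-sided convolution equation.

**Example 9.** Let $\sigma_0,\sigma_1$ be probability measures on $\mathbb R^d$, and let $v\ne0$. Let $U$ be uniform on $[0,2\pi)$. Given $U$, let $Y$ have law $\sigma_0$ if $U<\pi$, and law $\sigma_1$ otherwise. Put $\xi(t)=Y+v\cos(t+U)$ for $t\in\mathbb R$.

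The path $y+v\cos(\cdot+u)$ determines $(y,u)$, and time shifts rotate $u$. So the Poisson system with intensity $\Lambda$ is stationary exactly when $\Lambda*\sigma_0=\Lambda*\sigma_1$.

Now take $d=1$ and $\sigma_0\ne\sigma_1$ with the same mean and the same finite variance. Then $\Lambda=x^2dx$ gives a stationary system of neither type in Theorem 1.

Under moment assumptions, much of the conclusion survives. Fix $0<K<K'$, and let $\xi$ be any process with $Ee^{K'|\xi(t)|}<\infty$ for all $t\in T$. Let $\Psi$ be the family of functions
$$\psi(x)=E\phi(x+\theta_h\xi)-E\phi(x+\xi),$$
where $h\in T$ and $\phi$ is a smooth compactly supported function of finitely many coordinates. This family is translation invariant. Each $\psi$ is $O(e^{-K'|x|})$, and so are its derivatives. An intensity $\Lambda$ that integrates $e^{-K'|x|}$ gives a stationary Poisson system if and only if
$$\Lambda(\psi)=0\qquad\text{for all }\psi\in\Psi.\tag{9}$$

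For $d=1$, put $\hat\psi(z)=\int e^{-zx}\psi(x)dx$ in the strip $|\operatorname{Re}z|<K'$. Call the common zeros of these functions the *exponents* of $\xi$. Thus $z$ is an exponent when $e^{-zx}dx$ solves (9).

Call $\xi$ *trapped* if, for some random variable $Y$, the process $\xi-Y$ is stationary under an equivalent probability measure. If the family $(\xi(t))_{t\in T}$ is not tight, then $\xi$ is not trapped.

**Theorem 10.** *Let $\xi$ be as above and let $(\Pi,\xi)$ be stationary. Suppose that $\Lambda=E\Pi$ integrates $e^{-K|x|}$.*

*(a) For some $\lambda$ with $|\lambda|\le K$, the Poisson system with motion $\xi$ and intensity $e^{-\langle\lambda,x\rangle}dx$ is stationary.*

*(b) Suppose that $d=1$ and $\xi$ is not trapped. Then $\lambda$ is the only real exponent, and the set $\Theta=\{\vartheta\in\mathbb R:\lambda+i\vartheta\text{ is an exponent}\}$ is locally finite. The measure $e^{\lambda x}\Lambda(dx)$ is tempered, and its Fourier transform is a sum of point masses on $\Theta$. Conversely, every positive measure $\Lambda\neq0$ with this property gives a stationary Poisson system.*

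In particular, if $\Theta=\{0\}$ in (b), then $\Lambda$ is a multiple of $e^{-\lambda x}dx$.

*Proof of (a).* Taking expectations shows that $\Lambda$ satisfies (9). We use a fixed-ray argument of the kind in [4].

Let $\mathcal K_0$ be the set of positive functions $p$ such that $p(0)=1$, $p(x)\le e^{K|x-y|}p(y)$ for all $x,y$, and $p\,dx$ solves (9). It contains a multiple of $\int e^{-K|x-y|}\Lambda(dy)$. It is convex, and it is compact for locally uniform convergence because $K<K'$. It is invariant under the continuous maps $S_gp=p(\cdot+g)/p(g)$.

Let $(g_n)$ be dense in $\mathbb R^d$. Suppose that $\mathcal K_{n-1}$ is nonempty, compact, convex and invariant under all $S_g$. By the Schauder–Tychonoff theorem, it contains a fixed point $p_n$ of $S_{g_n}$. Then
$$\mathcal K_n=\{p\in\mathcal K_{n-1}:p(\cdot+g_n)=p_n(g_n)\,p\}$$
has the same four properties. Any $p\in\bigcap_n\mathcal K_n$ satisfies $p(x+g)=p(x)p(g)$ for all $x,g$. So $p(x)=e^{-\langle\lambda,x\rangle}$ with $|\lambda|\le K$.

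*Proof of (b).* **Step 1.** We show that $\xi$ is trapped if it has two real exponents $z_1<z_2$, or a real exponent $z_1$ at which all derivatives $\hat\psi'$ also vanish.

Fix $h$, and take $\phi(f)=\chi(f(0))F(Df)$. Then
$$\hat\psi(z)=\hat\chi(z)\Big(E[e^{z\xi(h)}F(D\theta_h\xi)]-E[e^{z\xi(0)}F(D\xi)]\Big).$$
So the bracket vanishes at $z_1$ and $z_2$, or has a double zero at $z_1$. By a monotone class argument, this holds for all bounded measurable $F$.

Let $P_0$ be the law of $D\xi$. Let $\ell(\omega,z)=E[e^{z\xi(0)}\mid D\xi=\omega]$, computed from a regular conditional law chosen so that $\ell$ is finite for $|z|<K'$. The map $R=D\theta_h$ is a bijection of $\{\omega:\omega(0)=0\}$. Let $P_1$ be the image of $P_0$ under $R^{-1}$. The vanishing of the bracket means that
$$e^{z\omega(h)}\ell(\omega,z)\,P_0(d\omega)=\ell(R\omega,z)\,P_1(d\omega).$$
Hence $P_1=pP_0$ with $p>0$. Almost surely, the identity
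$$z\omega(h)+\log\ell(\omega,z)=\log p(\omega)+\log\ell(R\omega,z)$$
holds at $z_1$ and $z_2$, or to first order at $z_1$.

Let $a(\omega)+z\,y(\omega)$ be the corresponding secant or tangent line of the convex function $\log\ell(\omega,\cdot)$. Then
$$y(R\omega)=y(\omega)+\omega(h),\qquad e^{a(\omega)}=p(\omega)e^{a(R\omega)}.$$
The second identity says that $e^aP_0$ is $R$-invariant.

This measure is finite. If $z_1<0<z_2$, then $e^a\le\ell(\cdot,z_1)+\ell(\cdot,z_2)$. In all other cases, convexity gives $a\le\log\ell(\cdot,0)=0$.

The functions $a$ and $y$ do not depend on $h$. Therefore the process
$$\xi(t)-\xi(0)+y(D\xi)=y(D\theta_t\xi)$$
is stationary under the probability measure with density proportional to $e^{a(D\xi)}$. So $\xi$ is trapped.

**Step 2.** Now let $\xi$ be not trapped. By Step 1, $\lambda$ is its only real exponent. In particular, some $\psi\in\Psi$ is nonzero, so $\Theta$ is locally finite.

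We use the Carleman transform, as in the theory of mean periodic functions [10]. Put
$$L_+(z)=\int_{[0,\infty)}e^{zy}\Lambda(dy),\qquad L_-(z)=\int_{(-\infty,0)}e^{zy}\Lambda(dy).$$
Their half-planes of convergence are $\operatorname{Re}z<\alpha_+$ and $\operatorname{Re}z>\alpha_-$, where $\alpha_+\ge-K$ and $\alpha_-\le K$. For nonzero $\psi\in\Psi$, equation (9) gives
$$k(x):=\int_{[0,\infty)}\psi(x+y)\Lambda(dy)=-\int_{(-\infty,0)}\psi(x+y)\Lambda(dy).$$
Using the first expression for $x\ge0$ and the second for $x<0$, we get $k(x)=O(e^{-K'|x|})$. So $\mathcal L=\hat k/\hat\psi$ is meromorphic in the strip $|\operatorname{Re}z|<K'$.

By Fubini's theorem, within the strip $\mathcal L=L_+$ for $\operatorname{Re}z<\alpha_+$, and $\mathcal L=-L_-$ for $\operatorname{Re}z>\alpha_-$. Thus $\mathcal L$ does not depend on $\psi$. A pole of $\mathcal L$ is therefore a zero, of at least the same order, of every $\hat\psi$.

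If $\alpha_-<\alpha_+$, then $L_++L_-$ vanishes at a real point, which is impossible since $\Lambda\ne0$. So $-K\le\alpha_+\le\alpha_-\le K$. By Landau's theorem, the real point on the boundary of the half-plane of convergence of the Laplace transform of a positive measure is a singularity [16, Chapter II, §5]. So $\alpha_+$ and $\alpha_-$ are poles of $\mathcal L$. By Step 1, both equal $\lambda$, and the pole is simple.

**Step 3.** Put $\mu=e^{\lambda y}\Lambda(dy)$. For small $\varepsilon>0$,
$$\int e^{i\vartheta y-\varepsilon|y|}\mu(dy)=\mathcal L(\lambda+i\vartheta-\varepsilon)-\mathcal L(\lambda+i\vartheta+\varepsilon).\tag{10}$$
At $\vartheta=0$ this is $O(1/\varepsilon)$. Hence $\mu([-r,r])=O(r)$ as $r\to\infty$, and $\mu$ is tempered. Since $|\mathcal L(\lambda+i\vartheta-\varepsilon)|\le\mathcal L(\lambda-\varepsilon)$, all poles on the line $\operatorname{Re}z=\lambda$ are simple.

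Let $\varepsilon\downarrow0$ in (10), with $\vartheta$ in a bounded interval. The holomorphic part of $\mathcal L$ contributes zero. A pole at $\lambda+i\vartheta_j$ contributes a multiple of $\varepsilon/(\varepsilon^2+(\vartheta-\vartheta_j)^2)$, which converges to a point mass at $\vartheta_j\in\Theta$. This is the claimed form of the Fourier transform.

Conversely, suppose that $\mu$ has this form. For $\psi\in\Psi$, the function $e^{-\lambda x}\psi(x)$ is Schwartz. Its Fourier transform $\hat\psi(\lambda+i\vartheta)$ vanishes on $\Theta$. Approximating this transform in the Schwartz topology by smooth truncations gives $\Lambda(\psi)=\mu(e^{-\lambda x}\psi)=0$. So (9) holds. ∎
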